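# Degree Turán densities of large cliques: pair degrees suffice, and parity matters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lo and Zhao proved that the codegree Turán density of $K_t^r$ is $1-\Theta(\ln t/t^{r-1})$. We prove that the same holds for the $\ell$-degree Turán density for every $2\le \ell\le r-1$, answering their question. For odd $r$ we also improve the best available lower bound on the constant in the codegree problem by a factor $2^{r-1}$. This determines that constant up to a factor $r$, and disproves the asymptotic formula suggested by Lo and Zhao.

## 1. Introduction

Fix $r\ge3$. For an $r$-graph $H$, let $\alpha(H)$ be its independence number and $\Delta_\ell(H)$ the largest number of edges containing an $\ell$-set. Put
$$\tau_\ell(t,r)=\lim_{n\to\infty}\min\left\{\Delta_\ell(H)\Big/\binom{n-\ell}{r-\ell}:\ |V(H)|=n,\ \alpha(H)<t\right\}.$$
The $\ell$-degree Turán density of $K_t^r$ is $1-\tau_\ell(t,r)$. By averaging, $\tau_\ell$ is nondecreasing in $\ell$. Write $c^-_\ell(r)$ and $c^+_\ell(r)$ for the lower and upper limits of $t^{r-1}\tau_\ell(t,r)/\ln t$ as $t\to\infty$. Let
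$$\kappa=1\ \text{ if $r$ is even},\qquad \kappa=2\ \text{ if $r$ is odd}.$$

### Previous results

Bounds of de Caen and Sidorenko give $\tau_1(t,r)=\Theta(t^{1-r})$; see [8]. Building on Kostochka, Mubayi and Verstraëte [7], Lo and Zhao [8] proved $\tau_{r-1}(t,r)=\Theta(\ln t/t^{r-1})$. In particular,
$$\tau_\ell(t,r)=t^{1-r+o(1)}\qquad(1\le\ell\le r-1).\tag{1}$$

Lo and Zhao asked whether $\tau_\ell(t,r)=\Theta(\ln t/t^{r-1})$ for all $\ell\ge2$. Rödl, Sales and Zhao [9] proved $\tau_{r-2}(t,r)=\Omega(\ln\ln t/t^{r-1})$ for $r\ge4$. For $2\le\ell\le r-3$ we know of no earlier lower bound of larger order than $t^{1-r}$.

For the codegree constant, Lo and Zhao obtained $c^-_{r-1}\ge(\frac13+o_r(1))(r-2)!$ and sketched the bound $c^+_{r-1}\le\kappa^{r-1}r\cdot r!$. They suggested that the truth is asymptotic to $r\cdot r!$ for large $r$.

Recently, Schillewaert and Verstraëte [10] showed that hypergraphs satisfying the sparsity conditions of Bennett and Bohman [2] have independent sets of the size predicted by the random greedy algorithm. Combined with routine sampling, their theorem gives
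$$c^-_{r-1}(r)\ge (r-2)(r-1)!.\tag{2}$$
We regard (2) as the best previous lower bound.

### New results

**Theorem 1.** For all $2\le\ell\le r-1$ we have $\tau_\ell(t,r)=\Theta(\ln t/t^{r-1})$. More precisely,
$$c^-_\ell(r)\ge\frac{(r-2)!}{2\mathrm e(r+1)\ln(8r^2)},\qquad\text{and}\qquad c^+_\ell(r)\le\frac{\ell-1}{r-\ell}\,r!\quad\text{if $\ell$ is odd}.$$

The lower bound comes from the following theorem. Unlike the results of [2, 5, 10], it assumes nothing about how edges overlap in three or more vertices. Throughout, $b=2\ln(8r^2)$.

**Theorem 2.** Let $H$ be an $r$-graph on $n$ vertices with average degree at most $d$ and $1\le\Delta_2(H)\le d^{(r-2)/(r-1)}/f$. Then, as $f\to\infty$, uniformly in $n$ and $d$,
$$\alpha(H)\ge\Big(1-\frac1r-o(1)\Big)\,n\left(\frac{\ln f}{b(r^2-1)\,d}\right)^{1/(r-1)}.$$

**Theorem 3.** For every $r\ge3$,
$$\kappa^{r-1}(r-2)(r-1)!\ \le\ c^-_{r-1}(r)\ \le\ c^+_{r-1}(r)\ \le\ \kappa^{r-1}(r-2)\,r!.$$

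For even $r$ the lower bound is (2), and we claim no novelty for it. For odd $r$ it improves (2) by a factor $2^{r-1}$, so the suggested value $r\cdot r!$ is too small by an exponential factor. For $r=3$ the constant lies between $8$ and $24$.

By monotonicity in $\ell$, Theorems 1 and 3 show that $c_\ell^\pm(r)$ is within a factor $r^{O(1)}$ of $r!$ for all $2\le\ell\le r-1$, with one exception. When $r$ is odd and $\ell=r-1$, it is within such a factor of $2^r r!$. The remaining factor $r$ in Theorem 3 is the usual gap between the greedy and first-moment thresholds, and we do not close it.

Sections 2 and 3 prove Theorem 2 and the lower bound in Theorem 1. Sections 4 and 5 prove the lower bound in Theorem 3. Section 6 gives the constructions. Implicit constants may depend on $r$ and on other parameters declared fixed. We write $m=\binom r2$.

## 2. A convexity inequality

A *chain* in an $r$-graph $F$ is a sequence of at most three edges, not necessarily distinct, in which consecutive edges intersect. It *covers* the vertices of these edges.

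Consider the sets of size at least two that are intersections of one or more edges of $F$. A *gate* is an inclusion-minimal such set. Every edge contains a gate. By minimality, an edge containing two vertices of a gate contains the whole gate, and distinct gates share at most one vertex. Hence an edge contains at most $m$ gates.

Call $F$ *gated* if, for every gate $T$, every chain none of whose edges contains $T$ covers at most one vertex of $T$.

**Proposition 4.** Let $F$ be gated, let $0<q<1/(4r)$, and put $\Lambda=\ln\frac1{4rq}$. Then
$$\Lambda\,\alpha(F)\ge(\Lambda-2)\,q\,|V(F)|-b\,q^r|E(F)|.$$

**Proof.** Let $g$ be the number of gates. A *configuration* is a pair $(I,\mathcal D)$, where $I\subseteq V(F)$ and $\mathcal D$ is a set of gates, called *dead*, such that every edge inside $I$ contains a dead gate. Give it weight
$$\mathrm e^{h|I|}s^{|\mathcal D|}(1-s)^{g-|\mathcal D|},$$
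and let $Z(h,s)$ be the total weight. Thus $Z(h,0)=\sum_I\mathrm e^{h|I|}$, summed over the independent sets of $F$.

In Steps 1 and 2 assume $\mathrm e^h\le1/(4r)$ and $0<s\le1/(4m)$, and choose a configuration with probability proportional to its weight. An edge is *live* if it contains no dead gate. It is a *$T$-edge* if $T$ is its only dead gate. Let $A_T$ indicate that $I$ contains a $T$-edge, and put $X=\sum_TA_T$.

*Step 1: for every real $c$,*
$$\operatorname{Var}(X-c|I|)\ge\tfrac34\,\mathbb EX.\tag{3}$$

It suffices to prove this conditionally on $\mathcal D$. We then consider only those gates $T$ for which a $T$-edge exists; these gates are dead. Put $\xi_x=\mathbf 1[x\in I]$ and
$$\nu_x=\frac{\mathrm e^h}{1+\mathrm e^h}\,\mathbf 1[\text{no live edge $e\ni x$ has }e\setminus\{x\}\subseteq I].$$
Let $\phi_T$ indicate that $e\setminus T\subseteq I$ for some $T$-edge $e$. Then $A_T=\phi_T\prod_{x\in T}\xi_x$. Define
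$$Y_T=\phi_T\prod_{x\in T}(\xi_x-\nu_x).$$

No live edge contains two vertices of $T$. Hence $\phi_T$ and the $\nu_x$ for $x\in T$ are functions of $I\setminus T$. Moreover, given $I\setminus T$, the $\xi_x$ for $x\in T$ are independent with means $\nu_x$.

It follows that $\mathbb E[Y_TG]=0$ whenever $G$ is a function of $I$ that does not involve $\xi_x$ for some $x\in T$. As $|T|\ge2$, this gives $\mathbb EY_T=\mathbb E[Y_T|I|]=0$. Since $(1-\frac1{4r})^r\ge\frac34$, it also follows that
$$\mathbb EY_T^2=\mathbb E[Y_TA_T]=\mathbb E\Big[\phi_T\prod_{x\in T}\nu_x(1-\nu_x)\Big]\ge\tfrac34\,\mathbb EA_T.$$

Now let $T'\ne T$. Both $A_{T'}$ and $Y_{T'}$ involve only vertices of $T'$-edges and of live edges meeting $T'$. Any two of these vertices are covered by a chain of such edges, with a $T'$-edge in the middle. None of these edges contains the dead gate $T$. Since $F$ is gated, at most one vertex of $T$ is involved. Hence $\mathbb E[Y_TA_{T'}]=\mathbb E[Y_TY_{T'}]=0$.

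For $Y=\sum_TY_T$ we therefore have
$$\operatorname{Cov}(X-c|I|,Y)=\mathbb EY^2\ge\tfrac34\mathbb EX.$$
The Cauchy–Schwarz inequality gives (3).

*Step 2: derivatives.* For distinct gates $T,T'$, let $B_{TT'}$ indicate that $A_T=A_{T'}=0$ and that $I$ contains an edge whose dead gates are exactly $T$ and $T'$. Let $B=\sum B_{TT'}$, summed over ordered pairs.

Removing a dead gate $T$ from $\mathcal D$ leaves a configuration exactly when $A_T=0$. The indicator that removing two dead gates $T,T'$ leaves a configuration is $(1-A_T)(1-A_{T'})-B_{TT'}$.

Temporarily give each gate its own parameter $s_T$. Then $Z$ is affine in each $s_T$, so its derivatives are finite differences. The first and second differences of the indicator of being a configuration are $A_T$ and $A_TA_{T'}-B_{TT'}$. Summing over gates gives
$$\frac{Z_s}Z=\frac{\mathbb EX}s,\qquad \frac{Z_{hs}}Z=\frac{\mathbb E[|I|X]}s,\qquad \frac{Z_{ss}}Z=\frac{\mathbb E[X^2-X-B]}{s^2}.\tag{4}$$

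Suppose $B_{TT'}=1$, and remove $T'$ from $\mathcal D$. The result is a configuration whose weight is $(1-s)/s$ times the old one. In it $A_T=1$, and every $T$-edge inside $I$ contains $T'$. Given the new configuration and $T$, there are thus at most $m-1$ possibilities for $T'$. Consequently
$$\mathbb EB\le(m-1)\frac s{1-s}\,\mathbb EX\le\tfrac14\,\mathbb EX.\tag{5}$$

*Step 3: interpolation.* For $0\le z\le1$ put
$$\Psi(z)=\ln Z\Big(\ln q+(1-z)\Lambda,\ \frac{z^2}{4m}\Big).$$
For $z>0$, equations (3)–(5) give
$$\Psi''(z)=\operatorname{Var}\Big(\frac{2X}z-\Lambda|I|\Big)-\frac{2\,\mathbb EX+4\,\mathbb EB}{z^2}\ge0.$$
Since $\Psi$ is continuous at $0$, we obtain $\Psi(0)\ge2\Psi(1/2)-\Psi(1)$.

Write $N=|V(F)|$. As $\sum_{I\subseteq V(F)}q^{|I|}\le \mathrm e^{qN}$, we have
$$\Psi(1)\le qN,\qquad \Psi(0)\le\Lambda\alpha(F)+qN.$$
If gates die independently with probability $s$, then every edge inside a given set $I$ contains a dead gate with probability at least $s^{|E(F[I])|}$. Let $J$ contain each vertex independently with probability $q$. Using $\mathbb P(J=I)\le q^{|I|}$ and Jensen's inequality,
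$$\Psi(1/2)\ge\ln\mathbb E\Big[\mathrm e^{\Lambda|J|/2}(16m)^{-|E(F[J])|}\Big]\ge\tfrac12\Lambda qN-\ln(16m)\,q^r|E(F)|.$$
The proposition follows, because $2\ln(16m)\le b$. ∎

## 3. Small pair degrees give a gated subgraph

We use random sampling and deletion, as in Duke, Lefmann and Rödl [5]. Treating sets of large degree as smaller edges is a familiar device (see [3]); here it is used only in the analysis.

**Proof of Theorem 2.** Put
$$W=f^{1/(r^2-1)},\qquad \pi=Wd^{-1/(r-1)},\qquad N=\pi n,\qquad D=W^{r-1},\qquad L=D\ln f.$$
The assumption $\Delta_2(H)\ge1$ gives $\pi\le1$. Also $\pi^r|E(H)|\le ND/r$ and $D^{r+1}=f$.

For a set family $\mathcal K$ and a set $S$, let
$$\theta_{\mathcal K}(S)=\sum_{K\in\mathcal K,\ K\supsetneq S}\pi^{|K\setminus S|}.$$
Start with $\mathcal K_r=E(H)$. For $j=r-1,\dots,3$, obtain $\mathcal K_j$ from $\mathcal K_{j+1}$ by adding all $j$-sets $S$ with $\theta_{\mathcal K_{j+1}}(S)\ge1/L$. Let $\mathcal K=\mathcal K_3$. By construction,
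$$\theta_{\mathcal K}(S)<1/L\qquad\text{if }|S|\ge3\text{ and }S\notin\mathcal K.\tag{6}$$

For a pair $P$ we have $\theta_{\mathcal K_r}(P)\le W^{r-2}/f\le L/(Wf)$. Adding the $j$-sets increases $\theta(P)$ by at most
$$L\sum_{S\supset P,\ |S|=j}\pi^{j-2}\theta_{\mathcal K_{j+1}}(S)\le2^rL\,\theta_{\mathcal K_{j+1}}(P).$$
After $r-3$ steps we obtain
$$\theta_{\mathcal K}(P)=O\big(L^{r-2}/(Wf)\big).\tag{7}$$

Let $R$ contain each vertex independently with probability $\pi$. Call a vertex of $R$ *low* if its degree in $H[R]$ is at most $L$. Make the following deletions from $R$.

**(a)** Delete all vertices that are not low. Their expected number is at most $ND/L=o(N)$.

**(b)** Whenever $e\in E(H)$ and $K\in\mathcal K$ satisfy $e\cup K\subseteq R$, $|e\cap K|\ge3$ and $e\cap K\notin\mathcal K$, delete a vertex of $e$. By (6), the expected number of such pairs is at most $2^r\pi^r|E(H)|/L=o(N)$.

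**(c)** Whenever a chain of $H[R]$ covers only low vertices, and covers exactly two vertices of some $K\in\mathcal K$ with $K\subseteq R$, delete a vertex of $K$.

To count the deletions in (c), note that the expected number of chains covering only low vertices is $O(NL^3)$. Fix a chain with vertex set $C$ and condition on $C\subseteq R$. The event that all vertices of $C$ are low is decreasing in $R\setminus C$. Further conditioning on $K\setminus C\subseteq R$ therefore cannot make it more likely. By (7), the expected number of deletions is
$$O\big(NL^{r+1}/(Wf)\big)=O\big(N(\ln f)^{r+1}/W\big)=o(N).$$

Let $F$ be the subgraph induced by the remaining vertices. We claim that $F$ is gated. Suppose that $K\in\mathcal K$, $K\subseteq V(F)$, $e\in E(F)$ and $|e\cap K|\ge2$. Then $|e\cap K|\ge3$ by (c), so $e\cap K\in\mathcal K$ by (b). By induction, every intersection of edges of $F$ of size at least two belongs to $\mathcal K$. In particular every gate does.

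Suppose a chain with no edge containing a gate $T$ covers at least two vertices of $T$. Each of its edges has at most one vertex in $T$, so some initial segment covers exactly two vertices of $T$. This contradicts (c), and proves the claim.

Apply Proposition 4 with $q=(\ln W/b)^{1/(r-1)}/W$, so that $\Lambda\sim\ln W$. Taking expectations,
$$\alpha(H)\ge(1-o(1))qN-\frac{b\,q^rND}{r\Lambda}=\Big(1-\frac1r-o(1)\Big)qN.$$
Since $qN=n(\ln W/(bd))^{1/(r-1)}$, this is the stated bound. ∎

**Proof of the lower bound in Theorem 1.** By monotonicity we may take $\ell=2$. Let $p=(1+1/t)\tau_2(t,r)$. For large $n$ there is an $n$-vertex $H$ with $\alpha(H)<t$ and $\Delta_2(H)\le p\binom{n-2}{r-2}$. Theorem 2 applies with $d=pn^{r-1}/(r-1)!$ and $f=\Theta(p^{-1/(r-1)})$. By (1), $\ln f\sim\ln t$. Hence
$$t^{r-1}\ge(1-o(1))\Big(1-\frac1r\Big)^{r-1}\frac{(r-1)!\,\ln t}{b(r^2-1)\,p}.$$
Finally, $(1-1/r)^{r-1}>1/\mathrm e$. ∎

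## 4. A well-spread random independent set

Write $\operatorname{lk}(v)=\{e\setminus\{v\}:v\in e\in E(F)\}$. The size guarantee in the next lemma is that of [10], but we also need upper bounds on joint inclusion probabilities. We obtain them from the weight process of Dhawan, Li, Methuku, Vo and Yuan [4], which descends from Johansson's method, with an additional stopping rule.

**Lemma 5.** Fix $0<\varepsilon<1$. Let $N\to\infty$ and $N^{-1}\le q\le N^{-\varepsilon}$. Let $F$ be an $r$-graph on at most $N$ vertices such that

1. $\Delta_1(F)q^{r-1}\le(1-\varepsilon)\ln(1/q)$;
2. $\Delta_j(F)q^{r-j}\le N^{-\varepsilon}$ for $2\le j<r$;
3. $|\operatorname{lk}(u)\cap\operatorname{lk}(v)|\,q^{r-1}\le N^{-\varepsilon}$ for $u\ne v$.

Then $F$ has a random independent set $I$ with $\mathbb P(v\in I)\ge(1-o(1))q$ for every vertex $v$, and $\mathbb P(A\subseteq I)\le2q^{|A|}$ whenever $|A|\le2r$.

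**Proof.** Put $\delta=q^{\varepsilon/2}$ and $\eta=1/\ln N$. Label the vertices $1,2,\dots$. Initially each has weight $q$ and is unfrozen. Say that $i$ *threatens* $v>i$ if there is an edge $S\cup\{i,v\}$ with $S\subseteq I\cap[i-1]$. Step $i$ is as follows.

- Let $w_i$ be the current weight of $i$. Put $a_i=0$ if $i$ is frozen, and $a_i=w_i$ otherwise.
- Put $i$ in $I$ with probability $a_i$, and let $\xi_i=\mathbf 1[i\in I]$.
- Multiply the weight of each unfrozen vertex threatened by $i$ by $(1-\xi_i)/(1-a_i)$.
- Freeze each later vertex whose weight exceeds $\delta$.
- Let $C_i(u,v)$ be the sum of $a_j$ over those $j\le i$ that threaten both $u$ and $v$. If $C_i(u,v)>\eta$ for some $u\ne v$, freeze all later vertices. Call this a *stop*.

The set $I$ is independent. Indeed, once the first $r-1$ vertices of an edge are selected, the last is frozen or has weight zero. Always $a_i\le\delta$ and $w_i\le1$, and the final value $C(u,v)$ of $C_i(u,v)$ is at most $\eta+\delta$. Each weight is a martingale, so $\mathbb Ew_v=q$.

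*Joint moments.* We claim that for disjoint sets $A,B$ of bounded size,
$$\mathbb E\Big[\prod_{v\in A}\xi_v\prod_{v\in B}w_v\Big]\le(1+o(1))\,q^{|A|+|B|}.\tag{8}$$
Let $P_i$ be this product with the factor of each $v>i$ replaced by the weight of $v$ after step $i$. Suppose $i$ threatens exactly $c$ unfrozen vertices of $A\cup B$. If $c=0$, the conditional mean of $P_i$ is at most $P_{i-1}$. If $c\ge1$ and $i\in A$, then $P_i=0$. Otherwise the conditional mean is
$$P_{i-1}(1-a_i)^{1-c}\le P_{i-1}\exp\Big(2a_i\binom c2\Big).$$
Thus $P_i\exp\big(-2\sum_{\{u,v\}\subseteq A\cup B}C_i(u,v)\big)$ is a supermartingale. This proves (8), and with it the bound on $\mathbb P(A\subseteq I)$.

Since $\mathbb P(v\in I)=\mathbb Ea_v$, it remains to prove $\mathbb E[w_v;\,v\text{ is frozen}]=o(q)$. For any set $U$ of bounded size, condition 2 gives
$$\sum_{\substack{A\in\operatorname{lk}(v)\\A\cap U\ne\emptyset,\ A\not\subseteq U}}q^{|A\setminus U|}=O(N^{-\varepsilon}),\qquad \sum_{\substack{A\in\operatorname{lk}(v)\\A\cap U\ne\emptyset}}q^{|A\setminus U|}=O(1).\tag{9}$$

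*A stop is unlikely.* We have
$$C(u,v)\le\sum_{(A,A')}a_j\prod_{x\in(A\cup A')\setminus\{j\}}\xi_x,$$
where $A\in\operatorname{lk}(u)$ and $A'\in\operatorname{lk}(v)$ have the same largest element $j$. Fix $h$ and expand the $h$th power. In each term keep the first factor belonging to each vertex. Bound its later factors $\xi_x$ by $1$ and its later factors $a_x$ by $\delta$. By (8) and $a_x\le w_x$, we get $\mathbb E\,C(u,v)^h\le2\sigma^h$, where
$$\sigma=\max_{|U|\le2rh}\ \sum_{(A,A')}q^{|(A\cup A')\setminus U|}\,\delta^{\mathbf 1[j\in U]}.$$
We split this sum into three parts and apply (9).

- Terms with $j\in U$ contribute $O(\delta)$.
- Terms with $A'\not\subseteq U\cup A$ contribute $O(N^{-\varepsilon}\ln N)$. Here the sum over $A$ gives $O(\ln N)$, and the sum over $A'$, which meets $A$, gives $O(N^{-\varepsilon})$. Terms with $A\not\subseteq U\cup A'$ are symmetric.
- In the remaining terms $A\setminus U=A'\setminus U\ne\emptyset$, so each $A$ allows $O(1)$ sets $A'$. Those with $A\cap U\ne\emptyset$ contribute $O(N^{-\varepsilon})$. In the others $A=A'$, and condition 3 gives the same bound.

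Hence $\sigma=O(N^{-\varepsilon^2/2})$. For large fixed $h$, Markov's inequality gives $\mathbb P(C(u,v)>\eta)\le N^{-4}$. A stop therefore has probability at most $N^{-2}=o(q)$.

*Large weights contribute little.* Let $R_v$ be the sum of $a_j$ over all $j$ that threaten $v$. Expanding in the same way over $A\in\operatorname{lk}(v)$, and using (8) and (9), we get for each fixed $h$
$$\mathbb E[w_vR_v^h]\le2q\big(\Delta_1(F)q^{r-1}+O(1)\big)^h.$$
Also $w_v\le q\exp(R_v/(1-\delta))$. So $w_v>\delta$ forces $R_v\ge(1-\delta)(1-\varepsilon/2)\ln(1/q)$. Therefore
$$\mathbb E[w_v;\,w_v>\delta]\le2q\Big(\frac{1-\varepsilon}{1-\varepsilon/2}+o(1)\Big)^h.$$
As $h$ is arbitrary, this is $o(q)$. ∎

## 5. The lower bound in Theorem 3

For odd $r$, the idea is to replace each vertex of the set from Lemma 5 by two similar vertices. An $r$-subset of the doubled set must contain exactly one vertex of some pair, and the codegree condition can be applied at that vertex. To find similar vertices we pass to a limit object.

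### The limit object

Let $\omega$ be a $\{0,1\}$-valued Borel function of variables in $[0,1]$ indexed by the nonempty subsets of $[r]$, invariant under permutations of $[r]$. For a finite set $V$, take independent uniform variables $U_Q$ for the nonempty sets $Q\subseteq V$ with $|Q|\le r$. Let $\mathbb G(V)$ have as edges those $r$-sets $e$ with $\omega((U_Q)_{\emptyset\ne Q\subseteq e})=1$.

We use the following theorem of Elek and Szegedy [6]. *Every sequence of $r$-graphs with orders tending to infinity has a subsequence and such a function $\omega$ for which, for every $j$, the subgraph induced on $j$ uniformly random vertices converges in distribution to $\mathbb G([j])$.*

Let $p=\tau_{r-1}(t,r)$ and apply this to an extremal sequence. Almost surely $\alpha(\mathbb G(V))<t$. Write $\omega=\omega(x,z)$, where $x\in[0,1]^r$ lists the singleton coordinates, and put $\rho(x)=\int\omega(x,z)\,dz$. Then
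$$\int_0^1\rho(x_1,\dots,x_{r-1},y)\,dy\le p\qquad\text{almost everywhere.}\tag{10}$$
Indeed, the probability that $h$ given vertices all form edges with a given $(r-1)$-set is at most $p^h$. These $h$ events are conditionally independent given the variables indexed by subsets of the $(r-1)$-set. By Jensen's inequality, the $L^h$ norm of the left side of (10) is at most $p$. Now let $h\to\infty$.

Fix $0<\varepsilon<1/10$ and let $t\to\infty$. Define $k,N,q$ by
$$pk^{r-1}=(1-\varepsilon)^4(r-2)(r-1)!\,\ln t,\qquad N=\lceil k^{r-1-\varepsilon}\rceil,\qquad q=k/N.$$
By (1), $k=t^{1+o(1)}$ and $pN=k^{-\varepsilon+o(1)}$. As $\varepsilon$ is arbitrary, it suffices to prove
$$t\ge(1-o(1))\,\kappa k.\tag{11}$$

### Step 1: sampling similar vertices

Let $V=[N]\times[\kappa]$, and call the sets $\{i\}\times[\kappa]$ *fibres*. Write $x_v=U_{\{v\}}$, and $x_e$ for the tuple of points of a set $e$.

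If $\kappa=2$, change the law of these points as follows. Independently for each fibre, choose one of $M$ equal subintervals of $[0,1]$ uniformly, and choose the two points independently and uniformly in it. The integer $M$ will be chosen after $N$. Each point is still uniform, and the joint law is absolutely continuous. So $\alpha(\mathbb G(V))<t$ still holds almost surely, and (10) applies almost surely to the sampled points.

For $S\subseteq[N]$ with $2\le|S|\le r$, let $E_S$ be the event that some edge projects onto $S$. Since $r\ge3$, every edge projects onto such a set. Let $\mathcal F$ be generated by the $U_Q$ with $Q$ inside one fibre, and put $\pi_S=\mathbb P(E_S\mid\mathcal F)$. Given $\mathcal F$, the event $E_S$ is mutually independent of all $E_{S'}$ with $|S\cap S'|\le1$.

Every $r$-subset of $V$ meets some fibre in exactly one vertex. **This is where parity is used.** Integrating over the point of that vertex, (10) gives
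$$\mathbb E\pi_S=O(p).\tag{12}$$
If $|S|=r$, then $\pi_S\le\sum_e\rho(x_e)$, summed over the $\kappa^r$ transversals of the fibres over $S$. Integrating first over a fibre belonging to $S'\setminus S$ gives
$$\mathbb E[\pi_S\pi_{S'}]=O(p^2)\qquad\text{for distinct $r$-sets }S,S'.\tag{13}$$

For an $r$-set $S$ put $\rho_S=\rho(x_{S\times\{1\}})$, and let $\beta=\varepsilon^{2^r}/4$. We claim that, if $M$ is large enough, then with probability $1-o(1)$ all $r$-sets $S$ satisfy
$$\rho_S\le1-\varepsilon\ \Longrightarrow\ \pi_S\le1-2\beta.\tag{14}$$

For $\kappa=1$ this is trivial. For $\kappa=2$, fix the points and first replace each $x_{(i,2)}$ by $x_{(i,1)}$. Consider the transversals using either vertex in the first $j$ fibres over $S$ and the first vertex in the others. Let $P_j$ be the probability that none of them is an edge. Then $P_0=1-\rho_S\ge\varepsilon$.

The event defining $P_{j+1}$ is the intersection of two events, one for each vertex of the $(j+1)$st fibre. Given all $U_Q$ with $Q$ avoiding that fibre, these two events are independent and equally likely. Hence $P_{j+1}\ge P_j^2$, and so $P_r\ge4\beta$.

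Restoring the original points changes this probability by at most
$$\sum_e\int|\omega(x_e,z)-\omega(x_{S\times\{1\}},z)|\,dz,$$
summed over the transversals. The expectation of this error tends to $0$ as $M\to\infty$. This is clear for a continuous function in place of $\omega$, and follows in general by $L^1$ approximation, because each $x_e$ is uniform. Markov's inequality and a union bound prove (14).

### Step 2: avoiding the almost certain edges

Let $F_0$ be the $r$-graph on $[N]$ whose edges are the sets $S$ with $\rho_S>1-\varepsilon$. We show that, with probability $1-o(1)$, deleting $o(N)$ vertices leaves an induced subgraph $F$ satisfying the hypotheses of Lemma 5 with $\varepsilon/(2r)$ in place of $\varepsilon$.

*Condition 1.* Put $\mu=pN^{r-1}/(r-1)!$. Given $x_{(v,1)}$, the sum $\sum_{S\ni v}\rho_S$ has mean at most $\mu$ and variance $O(pN^{r-1}+p^2N^{2r-3})=o(\mu^2)$, by (10). So, with high probability, all but $o(N)$ vertices have degree at most $\frac{1+\varepsilon}{1-\varepsilon}\mu$. Since $\ln(1/q)\sim(r-2-\varepsilon)\ln t$, for large $t$ we have
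$$\frac{1+\varepsilon}{1-\varepsilon}\,\mu q^{r-1}=(1+\varepsilon)(1-\varepsilon)^3(r-2)\ln t\le(1-\varepsilon)\ln(1/q).$$

*Condition 2.* Given the points of an $(r-1)$-set, the other vertices complete it to an edge of $F_0$ independently, each with probability at most $2p$. As $pN=o(1)$, with high probability $\Delta_{r-1}(F_0)\le\ln N$. Then for $2\le j<r$,
$$\Delta_j(F_0)q^{r-j}\le k^{r-j}\ln N/N\le k^{-1+\varepsilon}\ln N.$$

*Condition 3.* The expectation of $|\operatorname{lk}(u)\cap\operatorname{lk}(v)|q^{r-1}$ is at most $4p^2k^{r-1}=O(p\ln k)$. The expected number of pairs for which this quantity exceeds $k^{-\varepsilon/2}$ is $O(N^2pk^{\varepsilon/2}\ln k)=o(N)$. Delete a vertex from each such pair.

If (14) holds and $F$ exists, draw $I$ from Lemma 5 using fresh randomness. Otherwise let $I=\emptyset$. Then
$$\mathbb E|I|\ge(1-o(1))k,\qquad\mathbb P(A\subseteq I\mid\mathcal F)\le2q^{|A|}\quad(|A|\le2r).\tag{15}$$

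### Step 3: avoiding all other edges

By (12), (13) and (15),
$$\mathbb E\sum_{\substack{S\subseteq I\\|S|<r}}\pi_S=O(pk^{r-1})=O(\ln k),$$
$$\mathbb E\sum_{\substack{S\ne S'\in\binom Ir\\|S\cap S'|\ge2}}\pi_S\pi_{S'}=O(p^2k^{2r-2})=O(\ln^2k),$$
where the second sum is over ordered pairs.

Put $\zeta=k^{-1/4}$. Delete from $I$ every $i$ for which the terms of the first sum with $i\in S$ total more than $\zeta$. Delete one vertex of every pair $P$ for which the terms of the second sum with $P\subseteq S\cap S'$ total more than $\zeta^2$. The expected number of deletions is $O(\zeta^{-2}\ln^2k)=o(k)$.

We may therefore fix $\mathcal F$ and $I$ so that the remaining set $J$ has size at least $(1-o(1))k$, and $\alpha(\mathbb G(V))<t$ holds with conditional probability one.

Call $S\subseteq J$ *big* if $\pi_S>\zeta$, and *small* otherwise. Big sets have size $r$, and no two share a pair. Since $J$ is independent in $F_0$, (14) gives $\pi_S\le1-2\beta$ for every big $S$.

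For a pair $P$, let $y$ be the sum of $\pi_S$ over the small $r$-sets containing $P$. Then $y^2\le\zeta^2+\zeta y$, so $y\le2\zeta$. The sum of $\pi_S$ over all small sets containing $P$ is thus at most $3\zeta$.

Write $S\sim S'$ if $S\ne S'$ and $|S\cap S'|\ge2$. By the Lovász Local Lemma [1], all the events $E_S$ with $S\subseteq J$ are avoided with positive probability provided there are numbers $z_S\in[0,1)$ with
$$\pi_S\le z_S\prod_{S'\sim S}(1-z_{S'}).$$
Take $z_S=1-\beta$ for big $S$, and $z_S=2\beta^{-m}\pi_S$ for small $S$. For every $S$, its small neighbours contribute a factor $1-O(\zeta)$ to the product. A big set has no big neighbour, and a small set has at most $m$. The condition therefore holds for large $t$.

So $J\times[\kappa]$ is independent with positive conditional probability. Hence $\kappa|J|<t$, which proves (11). ∎

## 6. Upper bounds

As in [7, 8], we blow up a random hypergraph and add edges that restrict repeated classes. The added edges in the second case below extend a remark in [8].

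Fix $\varepsilon>0$ and $2\le\ell\le r-1$. Let $k\to\infty$, and put
$$M=\big\lceil k^{\frac{r-1}{r-\ell}+\varepsilon}\big\rceil,\qquad p=(1+\varepsilon)\,r!\,\frac{\ln(M/k)}{k^{r-1}}.$$
Thus
$$p\sim(1+\varepsilon)\Big(\frac{\ell-1}{r-\ell}+\varepsilon\Big)r!\,\frac{\ln k}{k^{r-1}}.$$
Let $G$ be the binomial random $r$-graph on $[M]$ with edge probability $p$. We have $\binom Mk(1-p)^{\binom kr}\to0$ and $pM^{r-\ell}\ge k^\varepsilon$. By the union and Chernoff bounds, we may fix $G$ with
$$\alpha(G)<k,\qquad\Delta_\ell(G)\le(1+o(1))\,p\binom M{r-\ell}.$$

Replace each vertex by a class of $n/M$ vertices, and each edge by all its transversals. As $n\to\infty$, the normalized maximum $\ell$-degree is at most $(1+o(1))p$. Every independent set meets fewer than $k$ classes.

**The case of odd $\ell$.** Let $j=\lceil r/2\rceil$ and $p'=k^{1-j}\ln^2k$. In the same way, there is a $j$-graph $G'$ on $[M]$ with $\alpha(G')=o(k)$ in which every set of $g\le j$ vertices lies in $O(p'M^{j-g}+\ln M)$ edges. Add to the blow-up:

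- every $r$-set inside one class;
- every $r$-set with at most two vertices in each class whose classes form an edge of $G'$.

An independent set now has fewer than $r$ vertices in each class. The classes in which it has at least two vertices form an independent set of $G'$. Its size is therefore at most $(1+o(1))k$.

Because $\ell$ is odd, an $\ell$-subset of an added edge of the second kind meets at least $(\ell+1)/2$ classes. So the added edges increase the normalized $\ell$-degree by
$$O\Big(M^{-(r-\ell)}\ln M+p'\,M^{j-\frac{r+1}2}\,M^{-\frac{r-\ell}2}\Big).$$
Since $j\le(r+1)/2$ and $M\ge k$, this is $O(k^{1-r-\varepsilon/2}\ln^2k)=o(p)$.

Taking $k=(1-o(1))t$ and then $\varepsilon\to0$ gives $c_\ell^+(r)\le\frac{\ell-1}{r-\ell}r!$. The bound $\tau_\ell=O(\ln t/t^{r-1})$ for every $\ell$ follows from [8] by monotonicity, so Theorem 1 is proved. The case $\ell=r-1$ gives the upper bound in Theorem 3 for even $r$.

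**The case of odd $r$ and $\ell=r-1$.** Add instead every $r$-set that meets no class in exactly one vertex. This increases each codegree by at most $rn/M=o(pn)$.

An independent set has fewer than $r$ vertices in each class. If it has at most two in each class, its size is less than $2k$. Otherwise fewer than $(r-1)/2$ classes contain two or more of its vertices, because $r=3+2+\dots+2$. Its size is then at most $k+r^2$.

Taking $k=\lfloor t/2\rfloor$ and then $\varepsilon\to0$ gives $c^+_{r-1}(r)\le2^{r-1}(r-2)\,r!$. This completes the proof of Theorem 3. ∎
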